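# The Hausdorff–Young range for the vector-valued quartile operator and bilinear Hilbert transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hytönen, Lacey and Parissis bounded the quartile operator on UMD spaces of quartile types $q_1,q_2,q_3$ with $\sum 1/q_v>1$. Their reciprocal exponents fill a hexagon that collapses to a point as $\sum 1/q_v\to1$. Later work obtained the same hexagon for the bilinear Hilbert transform. Under the same hypotheses, we prove both theorems in the range $\sum_v\min(1/q_v,1-1/p_v)>1$. This range is strictly larger unless all $q_v=2$, and it always contains the closed local $L^2$ triangle. For the quartile operator, and for the class of modulation invariant multipliers, it is optimal up to its boundary whenever the two largest $q_v$ coincide.

## 1. Introduction

### Setting

Let $X_1,X_2,X_3$ be complex Banach spaces, with norms written $|\cdot|$, and let $\Pi:X_1\times X_2\times X_3\to\mathbb C$ be a bounded trilinear form. Let $w_n$ be the Walsh–Paley functions, so that $w_nw_{n'}=w_{n\oplus n'}$. For a tile $p=I_p\times\omega_p=I\times|I|^{-1}[n,n+1)$, with $I\subset\mathbb R_+$ dyadic, put
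$$W_p=W_{I,n}=1_I\,w_n(\cdot/|I|),\qquad \langle f\rangle_p=\langle f\rangle_{I,n}=\frac1{|I|}\int fW_p .$$
Also put $[f]_{s,I}=(|I|^{-1}\int_I|f|^s)^{1/s}$.

A quartile $P$ is a dyadic rectangle of area 4. It consists of four tiles $P_0,\dots,P_3$ with time interval $I_P$, numbered by increasing frequency. The *quartile form* is
$$\Lambda=\sum_P\Lambda_P,\qquad \Lambda_P(f_1,f_2,f_3)=|I_P|\,\Pi\big(\langle f_1\rangle_{P_1},\langle f_2\rangle_{P_2},\langle f_3\rangle_{P_3}\big).$$
Its Fourier counterparts are the *multiplier forms*
$$\Lambda_m(f_1,f_2,f_3)=\int_{\xi_1+\xi_2+\xi_3=0}m(\xi)\,\Pi\big(\hat f_1(\xi_1),\hat f_2(\xi_2),\hat f_3(\xi_3)\big)\,d\xi,$$
where
$$|\partial^\alpha m(\xi)|\le C_\alpha\operatorname{dist}(\xi,\ell)^{-|\alpha|}.\tag{1}$$
Here $\ell$ is a line in the plane of integration, spanned by a vector with no zero coordinate. This class [MTT] contains the bilinear Hilbert transform [LT].

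Throughout, $\beta=(\beta_1,\beta_2,\beta_3)$ satisfies $\sum\beta_v=1$ and $\beta_v<1$, and $(a,b,c)$ denotes a permutation of $(1,2,3)$. Writing a trilinear form as $\int\langle f_b,B_b(f_a,f_c)\rangle$ defines a bilinear operator $B_b$. The form is *of type $\beta$* if
$$B_b:L^{1/\beta_a}(X_a)\times L^{1/\beta_c}(X_c)\to L^{1/(1-\beta_b)}(X_b^*)$$
is bounded for every permutation with $\beta_a,\beta_c\ge0$.

Let $2\le q<\infty$. A space is *$q$-intermediate* if it equals $[Y,H]_{2/q}$ with $Y$ a UMD space and $H$ a Hilbert space. Such a space has quartile type $q$, and quartile type $q$ implies UMD [HLP, Proposition 4.1]. The only other part of quartile type that we use is its defining inequality for trees consisting of one quartile:
$$\sum_{p\in\mathbf p}|I_p|\,|\langle f\rangle_p|^q\lesssim\|f\|_{L^q(X)}^q\quad\text{for all families $\mathbf p$ of pairwise disjoint tiles.}\tag{$W_q$}$$
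The name $(W_q)$ is from [CJOW].

### Previous results

Fix $q_v\in[2,\infty)$ and let $\rho=\sum_v1/q_v-1$. The main theorem of Hytönen, Lacey and Parissis [HLP, Theorem 9.3] assumes that $X_v$ has quartile type $q_v$ and that $\rho>0$. It states that the quartile form is of type $\beta$ in the hexagon
$$\mathcal H=\Big\{\beta:\ \sum_v\min\Big(\frac1{q_v},\frac{1-\beta_v}{q_v-1}\Big)>1\Big\}.$$

Amenta and Uraltsev [AU1] proved sparse bounds for a ternary model under the same numerical condition. For $q_v$-intermediate spaces, Di Plinio, Li, Martikainen and Vuorinen [DLMV] proved that the forms $\Lambda_m$ are of type $\beta\in\mathcal H$. Amenta and Uraltsev [AU2] independently treated the bilinear Hilbert transform, and discussed the need for a condition such as $\rho>0$.

To my knowledge, $\mathcal H$ is the best range known for general spaces and general $\Pi$. The results of [S, BM, LN] concern pointwise products on function spaces. The recent Carleson theorems in all UMD spaces [CJOW, D] concern a different operator.

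### New results

We remove the denominators $q_v-1$. Let
$$\mathcal R=\Big\{\beta:\ \sum_v\min\Big(\frac1{q_v},\,1-\beta_v\Big)>1\Big\}.$$
For $\rho>0$, this is the hexagon
$$-\frac1{q_v}<\beta_v<\sum_{u\ne v}\frac1{q_u},\qquad v=1,2,3.\tag{2}$$

A family of dyadic intervals $K$ is *sparse* if there are pairwise disjoint sets $E_K\subset K$ with $|E_K|\ge|K|/2$.

**Theorem 1.** *Let $X_v$ be UMD spaces satisfying $(W_{q_v})$, for instance spaces of quartile type $q_v$. Let $s_v\in(1,\infty)$ satisfy $\sum_v\min(1/q_v,1/s_v')>1$. For every finite family $\mathbf P$ of quartiles and all $f_v\in L^{s_v}_{\rm loc}(X_v)$, there is a sparse family $\mathcal G$ with*
$$\sum_{P\in\mathbf P}|\Lambda_P(f_1,f_2,f_3)|\lesssim\sum_{K\in\mathcal G}|K|\prod_v[f_v]_{s_v,K}.\tag{3}$$
*Consequently, the quartile form is of type $\beta$ for every $\beta\in\mathcal R$. The same holds for $\sum_P\epsilon_P\Lambda_P$, uniformly in $|\epsilon_P|\le1$.*

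**Theorem 2.** *If each $X_v$ is $q_v$-intermediate, then $\Lambda_m$ is of type $\beta$ for every $\beta\in\mathcal R$, uniformly over $m$ satisfying (1).*

**Theorem 3.** *Suppose that the two largest of $q_1,q_2,q_3$ are equal, and that $\sum_v\min(1/q_v,1-\beta_v)<1$. If $\rho\le0$, suppose also that all $\beta_v\ge0$. Then there are $q_v$-intermediate spaces $X_v$ and a bounded $\Pi$ for which the quartile form is not of type $\beta$. For the same spaces and a suitable line $\ell$, the uniform bound of Theorem 2 fails at $\beta$.*

Assume $\rho>0$. Clearly $\mathcal H\subset\mathcal R$. If some $q_c>2$, the inclusion is strict. Indeed, at the vertex
$$(\beta_a,\beta_b,\beta_c)=(1/q_b+1/q_c,\,-1/q_b,\,1-1/q_c)$$
of $\mathcal R$, the sum defining $\mathcal H$ is at most $1-\frac1{q_c}+\frac1{q_c(q_c-1)}<1$.

By (2), $\mathcal R$ contains every $\beta\in[0,\frac12]^3$, and also exponents with a quasi-Banach target, however small $\rho$ is. Here are two examples.

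* If $q_1=q_2=q_3=q<3$, the previous range is $q+\frac1q-3<\beta_v<4-q-\frac2q$. The new range is $-\frac1q<\beta_v<\frac2q$.
* For the duality form on $X\times X^*\times\mathbb C$, with types $(q,q,2)$ and $q<4$, we obtain $L^{p_1}(X)\times L^{p_2}(X^*)\to L^r$ whenever
$$\frac1r=\frac1{p_1}+\frac1{p_2},\qquad p_1,p_2>\frac{2q}{q+2},\qquad \frac23<r<\frac q{q-2}.$$
The previous range required $r>2/(5-q)$, among other conditions. For $q\ge3$ it excluded even $L^2\times L^2\to L^1$.

We make no claim on the boundary of $\mathcal R$. We do not claim optimality when one $q_v$ exceeds both others, nor for the bilinear Hilbert transform as an individual multiplier.

The gain comes from counting large wave packet coefficients with the Hausdorff–Young exponent $L^{q'}\to\ell^q$, in place of $L^q\to\ell^q$. Section 2 shows that $(W_q)$ improves by itself to such an estimate, in localized form.

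## 2. A localized Hausdorff–Young inequality for tiles

In this section $X$ satisfies $(W_q)$. By duality, for finitely many disjoint tiles and $c_p\in X^*$,
$$\Big\|\sum_pc_pW_p\Big\|_{q'}^{q'}\lesssim\sum_p|I_p|\,|c_p|^{q'}.\tag{4}$$
Recall that disjoint tiles have orthogonal wave packets.

**Lemma 4.** *A finite sum $F=\sum c_nw_n$ with $c_n\in X^*$ satisfies $\|F\|_{L^{q,\infty}[0,1)}\lesssim\|c\|_{\ell^{q'}}$.*

*Proof.* Regard $F$ as a function on a finite group $G=\mathbb F_2^h$ with normalized measure. The $w_n$ are characters of $G$. Suppose that $E=\{|F|>\lambda\}$ has measure $\delta>0$.

For any $V\subset G$, the average over $s\in G$ of $|V\cap(V+s)|$ is $|V|^2$. Apply this $j$ times, starting from $V=G\setminus E$. We obtain a subgroup $S$ with $\#S\le2^j$ and $|G\setminus(E+S)|\le(1-\delta)^{2^j}$. Take $1/\delta\le2^j<2/\delta$. Then $|E+S|\ge1/2$.

Group the characters by their restriction $\chi$ to $S$, and write $F=\sum_\chi F_\chi$ accordingly. Each $|F_\chi|$ is $S$-invariant, so $\sum_\chi|F_\chi|>\lambda$ on $E+S$. By (4) and Hölder's inequality,
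$$\frac\lambda2\le\sum_\chi\|F_\chi\|_1\lesssim\sum_\chi\Big(\sum_{w_n|_S=\chi}|c_n|^{q'}\Big)^{1/q'}\le(2/\delta)^{1/q}\|c\|_{\ell^{q'}}.\qquad\square$$

Let $\mathbf p$ be a finite family of disjoint tiles. Order it totally, with longer time intervals first. Let $A(p)$ be the set of $p'\preceq p$ with $I_{p'}\supset I_p$, and call $d(p)=\#A(p)$ the *depth* of $p$.

Say that $p$ lies *over* an interval $J$ if $J\subset I_p$. The tiles of $\mathbf p$ over $J$ have depths $1,2,3,\dots$. For each such tile $p$, the set $A(p)$ consists of the tiles over $J$ of depth at most $d(p)$.

**Lemma 5.** *Suppose $\sum_{p\in\mathbf p}1_{I_p}\le N$, and put $L=\log_2(2N)$. Let $\mathcal J$ be a family of disjoint dyadic intervals such that $J\subset I_p$ whenever $J\in\mathcal J$ meets $I_p$. Then $F=\sum_{p\in\mathbf p}c_pW_p$ satisfies*
$$\sum_{\text{tiles }t:\ I_t\in\mathcal J}|I_t|\,|\langle F\rangle_t|^{q'}\lesssim L^{2q'}\sum_{p\in\mathbf p}|I_p|\,|c_p|^{q'}.$$

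*Proof.* For a tile $t=J\times\omega$ with $J\in\mathcal J$, let $C(t)$ be the set of $p\in\mathbf p$ over $J$ with $\omega_p\subset\omega$. Only these tiles contribute to $\langle F\rangle_t$. We construct subfamilies $\mathbf p_\alpha\subset\mathbf p$, each marked with a frequency $\xi_\alpha$, such that:

1. each $p$ belongs to $O(L^2)$ of the subfamilies;
2. each $C(t)$ is partitioned by $O(L^2)$ sets $\mathbf p_\alpha\cap C(t)$ with $\xi_\alpha\in\omega_t$.

These properties imply the lemma. Put $F_\alpha=\sum_{p\in\mathbf p_\alpha}c_pW_p$. By property 2 and Hölder's inequality,
$$|\langle F\rangle_t|^{q'}\lesssim L^{2(q'-1)}\sum_{\alpha:\ \xi_\alpha\in\omega_t}|\langle F_\alpha\rangle_t|^{q'}.$$
Given $\alpha$ and $J$, exactly one tile $t$ has $I_t=J$ and $\xi_\alpha\in\omega_t$. For this tile, $|J||\langle F_\alpha\rangle_t|^{q'}\le\int_J|F_\alpha|^{q'}$. Sum over $J$, apply (4) to each $F_\alpha$, and use property 1.

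*Construction.* We use a Rademacher–Menshov decomposition twice, once in depth and once in frequency rank. A *block* is a set $\{i2^l+1,\dots,(i+1)2^l\}\subset[1,N]$. Each integer lies in at most $L$ blocks. Each interval of integers in $[1,N]$ is a disjoint union of at most $2L$ blocks.

For $o\in\mathbf p$, the tiles of $A(o)$ have disjoint frequency intervals. Rank them $1,\dots,d(o)$ by increasing frequency. For each $p$ with $o\in A(p)$, choose a tile $\nu_o(p)\in A(o)$ minimizing the length of the smallest dyadic interval containing $\omega_p\cup\omega_{\nu_o(p)}$.

Given a block $U$ with $\min U=d(o)+1$ and a block $V\subset[1,d(o)]$, form the subfamily
$$\mathbf p(o,U,V)=\{p:\ o\in A(p),\ d(p)\in U,\ \text{the rank of }\nu_o(p)\text{ in }A(o)\text{ lies in }V\}.$$
Mark it with a frequency of the tile of rank $\min V$ in $A(o)$. Also include each singleton $\{p\}$, marked with a point of $\omega_p$.

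*Property 1.* Given $p$, there are at most $L$ choices of $U\ni d(p)$. This choice determines $o\in A(p)$. There are then at most $L$ choices of $V$.

*Property 2.* Let $t=J\times\omega$ with $C(t)\neq\emptyset$, and let $p_0$ have least depth in $C(t)$. Use the singleton $\{p_0\}$. Split the integers in $(d(p_0),\max_{C(t)}d]$ into at most $2L$ blocks $U$.

For each $U$, let $o$ be the tile over $J$ of depth $\min U-1$. Then $p_0\in A(o)$. The tiles of $A(o)$ with frequency interval in $\omega$ occupy an interval of ranks. Split this interval into at most $2L$ blocks $V$. The marks of the resulting families $\mathbf p(o,U,V)$ lie in $\omega$.

If $p\in C(t)$ and $d(p)\in U$, then $o\in A(p)$. Since $\omega\supset\omega_p\cup\omega_{p_0}$, minimality gives $\omega_{\nu_o(p)}\subset\omega$. So $p$ lies in exactly one of the selected families. $\square$

A *stopping family under $K$* is a finite family $\mathcal S$ of dyadic subintervals of $K$ that contains, with each $I$, all dyadic intervals between $I$ and $K$.

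**Proposition 6.** *Let $1<s<\infty$ and $0<\gamma<\min(1/q,1/s')$. Let $\mathcal S$ be a stopping family under $K_0$, with $[f]_{s,I}\le1$ for all $I\in\mathcal S$. Let $\mathbf p$ be a finite family of disjoint tiles with $I_p\in\mathcal S$ and $|\langle f\rangle_p|>\lambda>0$. Then*
$$\sum_{p\in\mathbf p}|I_p|\lesssim\lambda^{-1/\gamma}|K_0|.$$

*Proof. Step 1: bounded overlap.* Let $K\in\mathcal S$. Let $\mathbf q\subset\mathbf p$ satisfy $\sum_{p\in\mathbf q}1_{I_p}\le N1_K$. We claim that
$$\lambda\sum_{p\in\mathbf q}|I_p|\le C_0N^{1-\gamma}|K|.\tag{5}$$

Choose unit functionals $c_p$ norming $\langle f\rangle_p$, and put $F=\sum_{p\in\mathbf q}c_pW_p$. Then $|F|\le N$, and the left side of (5) is at most $\int_K|f||F|$.

Let $\mathcal J$ consist of the maximal dyadic subintervals of $K$ that are not in $\mathcal S$. They partition $K$, and $J\subset I_p$ whenever $J$ meets $I_p$. Their parents lie in $\mathcal S$, so $[f]_{s,J}\le2$. Put $b_J=(\sum_{I_t=J}|\langle F\rangle_t|^{q'})^{1/q'}$. Lemma 5 gives
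$$\sum_J|J|\,b_J^{q'}\lesssim L^{2q'}N|K|.$$

Fix $u$ with $\max(q,s')<u<1/\gamma$. Lemma 4, rescaled to $J$, and the bound $|F|\le N$ give $[F]_{u,J}^u\lesssim N^{u-q}b_J^q$. By the inequalities of Hölder and Jensen,
$$\int_K|f||F|\lesssim N^{1-q/u}\sum_J|J|\,b_J^{q/u}\lesssim N^{1-q/u}(L^{2q'}N)^{(q-1)/u}|K|\le L^2N^{1-1/u}|K|.$$
Since $1/u>\gamma$, this proves (5).

*Step 2: a John–Nirenberg argument for the counting function.* We may assume $\lambda<1$, since otherwise $\mathbf p$ is empty. Put
$$N=\lceil(2C_0/\lambda)^{1/\gamma}\rceil,\qquad \kappa=\max_{K\in\mathcal S}\frac1{|K|}\sum_{p\in\mathbf p:\ I_p\subset K}|I_p|.$$
Fix $K$ attaining the maximum. Compute depths within $\{p\in\mathbf p:I_p\subset K\}$, and let $\mathbf q$ consist of the tiles of depth at most $N$.

By (5), $\sum_{\mathbf q}|I_p|\le N|K|/2$. Hence $E=\{\sum_{\mathbf q}1_{I_p}=N\}$ has measure at most $|K|/2$. Each remaining tile has $I_p\subset E$. Grouping these tiles under their maximal time intervals shows that their total length is at most $\kappa|E|$. Thus $\kappa\le N/2+\kappa/2$, and $\kappa\le N\lesssim\lambda^{-1/\gamma}$. $\square$

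## 3. Proof of Theorem 1

For quartiles, $P\le Q$ means $I_P\subset I_Q$ and $\omega_Q\subset\omega_P$. Following [AU1], we measure a tree by its individual coefficients. The next lemma is a variant of the tree lemmas of [HLP, AU1].

We use the following consequence of UMD [HLP, Lemma 3.1 and Remark 3.3]. For $j\in\{1,2,3\}$, every finite family of dyadic intervals and all choices of signs,
$$\Big\|\sum_I\pm\langle g\rangle_{I,j}W_{I,j}\Big\|_2\lesssim\|g\|_2.\tag{6}$$

**Lemma 7.** *Let $\mathbf T$ be a finite family of quartiles $P\le T$. Suppose that $|\langle f_v\rangle_{Q_i}|\le\sigma_v$ for all $v$, all $0\le i\le3$, and all quartiles $Q$ with $P\le Q\le T$ for some $P\in\mathbf T$. Then*
$$\sum_{P\in\mathbf T}|\Lambda_P|\lesssim\sigma_1\sigma_2\sigma_3|I_T|.$$

*Proof.* Let $\mathcal I$ consist of the dyadic intervals between some $I_P$ and $I_T$. Each $I\in\mathcal I$ is the time interval of exactly one quartile $Q\le T$, and the hypothesis applies to this $Q$. On $I$ we have $W_{T_0}=\pm W_{Q_j}$ for some $j=j(I)\in\{0,1,2,3\}$. Hence $\tilde f_v=f_vW_{T_0}$ satisfies
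$$\langle f_v\rangle_{Q_i}=\pm\langle\tilde f_v\rangle_{I,\,i\oplus j},\qquad 0\le i\le3.$$
The average of $\tilde f_v$ on a quarter of $I$ is a signed sum of these four coefficients. Its norm is therefore at most $4\sigma_v$.

Since $\mathcal I$ is a stopping family under $I_T$, the minimal quarters of its members partition $I_T$. Let $g_v$ be the conditional expectation of $\tilde f_v$ on this partition. Then $|g_v|\le4\sigma_v1_{I_T}$, and $\langle g_v\rangle_{I,i}=\langle\tilde f_v\rangle_{I,i}$ for $I\in\mathcal I$ and $i\le3$.

It suffices to sum over the intervals $I$ with one fixed value of $j$. The three numbers $j_v=v\oplus j$ are distinct, so after relabelling $j_1,j_2\neq0$. Let $\eta_I$ be independent random signs. For suitable unimodular $\epsilon_I$, the sum to be estimated equals
$$\mathbb E\int\Pi\Big(\sum_I\eta_I\epsilon_IW_{I,j_3}\langle g_1\rangle_{I,j_1},\ \sum_I\eta_I1_I\langle g_2\rangle_{I,j_2},\ g_3\Big).$$
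By Cauchy–Schwarz, the contraction principle at each point, and (6), this is
$$\lesssim\|g_1\|_2\|g_2\|_2\|g_3\|_\infty\lesssim\sigma_1\sigma_2\sigma_3|I_T|.\qquad\square$$

**Lemma 8.** *Under the hypotheses of Theorem 1, let $\mathcal S$ be a stopping family under $K$, with $[f_v]_{s_v,I}\le1$ for all $I\in\mathcal S$ and all $v$. Then every finite family $\mathbf P$ of quartiles with $I_P\in\mathcal S$ satisfies $\sum_{P\in\mathbf P}|\Lambda_P|\lesssim|K|$.*

*Proof.* Choose $0<\gamma_v<\min(1/q_v,1/s_v')$ with $\sum\gamma_v>1$. Add to $\mathbf P$ the finitely many quartiles $Q$ with $I_Q\subset K$ that lie above some member of $\mathbf P$. Put
$$e(Q)=\max_{v,i}|\langle f_v\rangle_{Q_i}|^{1/\gamma_v}\le1,\qquad e^*(P)=\max_{Q\in\mathbf P,\ Q\ge P}e(Q).$$
If $e^*(P)=0$, then $\Lambda_P=0$.

For $n\ge0$, let $\mathcal T_n$ be the set of maximal elements of $\{Q\in\mathbf P:e(Q)>2^{-n-1}\}$. These are pairwise disjoint, because intersecting quartiles are comparable. Each contains a tile on which some $f_v$ has a coefficient of norm greater than $2^{-(n+1)\gamma_v}$. Proposition 6, applied for each $v$, gives $\sum_{T\in\mathcal T_n}|I_T|\lesssim2^n|K|$.

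Assign each $P$ with $2^{-n-1}<e^*(P)\le2^{-n}$ to one $T\in\mathcal T_n$ above it. Lemma 7 applies with $\sigma_v=2^{-n\gamma_v}$. Therefore
$$\sum_{P\in\mathbf P}|\Lambda_P|\lesssim|K|\sum_{n\ge0}2^{n(1-\gamma_1-\gamma_2-\gamma_3)}\lesssim|K|.\qquad\square$$

**The sparse bound.** We use the usual stopping construction, as in [CDO]. Start $\mathcal G$ with the maximal intervals $I_P$, $P\in\mathbf P$. For each $K\in\mathcal G$, add to $\mathcal G$ its children. These are the maximal dyadic $J\subset K$ with $[f_v]_{s_v,J}^{s_v}>6[f_v]_{s_v,K}^{s_v}$ for some $v$. They cover at most half of $K$, so $\mathcal G$ is sparse.

The intervals $I\subset K$ that contain some $I_P$ and lie in no child of $K$ form a stopping family. On this family, $[f_v]_{s_v,I}\le6[f_v]_{s_v,K}$. Lemma 8 and homogeneity give (3).

**The Lebesgue bounds.** Given $\beta\in\mathcal R$, choose $1/s_v$ slightly larger than $\max(\beta_v,0)$, so that (3) holds. Let $M_sf=\sup_I1_I[f]_{s,I}$. If all $\beta_v\ge0$, the right side of (3) is at most
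$$2\int\prod_vM_{s_v}f_v\lesssim\prod_v\|f_v\|_{1/\beta_v}.$$

Suppose instead that $\beta_b<0$, and put $r=1/(1-\beta_b)<1$. Let $B=B_b(f_a,f_c)$ correspond to a finite sum $\sum\epsilon_P\Lambda_P$, with $f_a,f_c$ nonzero. Put
$$\mu=M_{s_a}f_a\,M_{s_c}f_c>0,\qquad A_K=[f_a]_{s_a,K}[f_c]_{s_c,K}.$$
Then $\mu\ge A_K$ on $K$. Apply (3) to a function $f_b$ with $|f_b|=\mu^{r-1}$ that norms $B$ pointwise. This gives
$$\int|B|\mu^{r-1}\lesssim\sum_{K\in\mathcal G}|K|A_K^r\le2\int\mu^r.$$
By Hölder's inequality and the maximal theorem,
$$\int|B|^r\le\Big(\int|B|\mu^{r-1}\Big)^r\Big(\int\mu^r\Big)^{1-r}\lesssim\int\mu^r\lesssim\|f_a\|_{1/\beta_a}^r\|f_c\|_{1/\beta_c}^r.$$

All bounds are uniform in the finite family. For dyadic step functions the full series converges absolutely [HLP, §5], so the bounds pass to it by Fatou's lemma. This proves Theorem 1. $\square$

## 4. Proof of Theorem 2

### Quoted results

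We use the model forms and the three main lemmas of [DLMV, §§2–3], with all energy exponents equal to 2.

Up to a constant, $\Lambda_m$ is a limit of averages of model forms
$$\Lambda_{\mathbb P}=\sum_{P\in\mathbb P}\int\zeta_P\,\Pi(k_{P,1}*f_1,\,k_{P,2}*f_2,\,k_{P,3}*f_3).$$
Here $\mathbb P$ is a finite rank-one family of tri-tiles. Each $P$ has a dyadic time interval $I=I_P$, with centre $c_I$, and
$$|\zeta_P(x)|\lesssim(1+|x-c_I|/|I|)^{-20},\qquad|k_{P,v}(x)|\lesssim|I|^{-1}(1+|x|/|I|)^{-20}.$$
For fixed $v$ and $I$, the Fourier supports of the $k_{P,v}$ with $I_P=I$ have bounded overlap.

Certain subfamilies $\mathsf T$, including singletons, are called trees, and have a top interval $I_{\mathsf T}$. For $\mathbb Q\subset\mathbb P$ and $f$ with values in a Banach space $Z$, there is an energy $\mathrm{eng}_v(f,\mathbb Q)$, increasing in $\mathbb Q$. We need only one feature of its definition. It is comparable to $\sup_S\|Sf\|_{L^2(\mathbb R;Z)}$, where $S$ runs over normalized scalar linear operators attached to the trees in $\mathbb Q$, and this family of operators does not depend on $Z$ or $f$.

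The three lemmas are as follows. Here $M$ is the Hardy–Littlewood maximal operator.

* **(D1)** If $Z$ is UMD, then $\mathrm{eng}_v(f,\mathbb Q)\lesssim\sup_{P\in\mathbb Q}\inf_{I_P}M|f|$.
* **(D2)** Let $Z$ be a Hilbert space, $|f|\le1_E$ and $u>2$. One can remove from $\mathbb Q$ a union of trees with $\sum|I_{\mathsf T}|\lesssim\mathrm{eng}_v(f,\mathbb Q)^{-u}|E|$, so that the remainder has at most half the energy.
* **(D3)** If $X_1,X_2,X_3$ are UMD, then every tree satisfies $|\Lambda_{\mathsf T}(f_1,f_2,f_3)|\lesssim|I_{\mathsf T}|\prod_v\mathrm{eng}_v(f_v,\mathsf T)$.

We use the energy lemma (D2) only for Hilbert spaces. The new step is to select trees using a Hilbert-valued factor of each function.

### Factorization

**Lemma 9.** *Let $X=[Y,H]_\theta$, with $Y$ UMD, $H$ Hilbert and $0<\theta\le1$. There are a UMD space $Z^0$ and a Hilbert space $Z^1$ with the following property. For every simple $X$-valued $f$, there are simple $Z^j$-valued functions $f^j$ with $|f^j|\le2|f|$, such that every scalar linear operator $S$ satisfies*
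$$|Sf|\le|Sf^0|^{1-\theta}|Sf^1|^\theta\quad\text{pointwise}.\tag{7}$$

*Proof.* If $\theta=1$, take $f^0=f^1=f$. Otherwise, let $\mu_0,\mu_1$ be the harmonic measures at $\theta$ of the two sides of the interpolation strip, each normalized to mass one. Calderón's inequality [BL, Lemma 4.3.2] states that every admissible analytic function satisfies
$$|F(\theta)|_X\le\|F(i\,\cdot)\|_{L^1(\mu_0;Y)}^{1-\theta}\|F(1+i\,\cdot)\|_{L^1(\mu_1;H)}^\theta.$$

Take $Z^0=L^2(\mu_0;Y)$ and $Z^1=L^2(\mu_1;H)$. Write $f=\sum_k1_{A_k}x_k$ with the $A_k$ disjoint. Choose admissible $F_k$ with $F_k(\theta)=x_k$ and norm at most $2|x_k|$. Put $f^j=\sum_k1_{A_k}F_k(j+i\,\cdot)$. To obtain (7) at a point $x$, apply Calderón's inequality to $\sum_k(S1_{A_k})(x)F_k$. $\square$

### A restricted estimate

Fix $\beta\in\mathcal R$. Choose $0<\gamma_v<\min(1/q_v,1-\beta_v)$ with $\sum\gamma_v>1$. Then choose $u>2$ so close to 2 that
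$$u\gamma_v<\theta_v:=2/q_v,\qquad1-(u-1)\gamma_v>\beta_v.$$

Let $E_1,E_2,E_3$ have finite positive measure. Let $E_\tau$ have the largest measure, and put $\delta_v=|E_v|/|E_\tau|\le1$. For a large absolute constant $C$, the set
$$\Omega=\bigcup_v\{M1_{E_v}>C\delta_v\}$$
has measure at most $|E_\tau|/2$. Put $E_\tau'=E_\tau\setminus\Omega$, and $E_v'=E_v$ for $v\ne\tau$. We show that all simple functions with $|f_v|\le1_{E_v'}$ satisfy
$$|\Lambda_{\mathbb P}(f_1,f_2,f_3)|\lesssim|E_\tau|\prod_v\delta_v^{\beta_v}=\prod_v|E_v|^{\beta_v}.\tag{8}$$
Let $f_v^0,f_v^1$ be given by Lemma 9.

*Tri-tiles with $2I_P\not\subset\Omega$.* Call this family $\mathbb Q$. For its members, $\inf_{I_P}M1_{E_v}\lesssim\delta_v$. By (D1),
$$\mathrm{eng}_v(f_v^j,\mathbb Q)\le C_1\delta_v,\qquad j=0,1.\tag{9}$$

We remove trees in stages $n=0,1,2,\dots$. At the start of stage $n$, the remaining family satisfies
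$$\mathrm{eng}_v(f_v^1,\cdot)\le C_1(2^{-n}\delta_v)^{1/u},\qquad v=1,2,3.\tag{10}$$
For $n=0$ this follows from (9). At stage $n$, apply (D2) once for each $v$ for which (10) fails with $n+1$ in place of $n$. This establishes (10) for $n+1$. The trees removed at stage $n$ satisfy (10), and their top intervals have total length $O(2^n|E_\tau|)$.

Let $\mathsf T$ be such a tree. By (7) and Hölder's inequality, followed by (9), (10) and $u\gamma_v<\theta_v$,
$$\mathrm{eng}_v(f_v,\mathsf T)\lesssim\mathrm{eng}_v(f_v^0,\mathsf T)^{1-\theta_v}\mathrm{eng}_v(f_v^1,\mathsf T)^{\theta_v}\lesssim\delta_v^{1-u\gamma_v}(2^{-n}\delta_v)^{\gamma_v}.$$
Tri-tiles that are never removed have zero energy and contribute nothing. By (D3),
$$|\Lambda_{\mathbb Q}|\lesssim|E_\tau|\sum_{n\ge0}2^{n(1-\gamma_1-\gamma_2-\gamma_3)}\prod_v\delta_v^{1-(u-1)\gamma_v}.$$
This is bounded by a constant times the right side of (8).

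*The other tri-tiles.* For $d\ge1$, let $\mathcal I_d$ consist of the dyadic intervals $I$ with $2^dI\subset\Omega$ and $2^{d+1}I\not\subset\Omega$. Every point of such an $I$ is at distance comparable to $2^d|I|$ from $\Omega^c$. So $\mathcal I_d$ has bounded overlap, and $\sum_{I\in\mathcal I_d}|I|\lesssim|E_\tau|$.

Fix $I\in\mathcal I_d$, and put
$$\Delta_v(x)=\frac1{|I|}\int_{E_v'}\Big(1+\frac{|x-y|}{|I|}\Big)^{-10}dy.$$
For $I_P=I$, the kernel bound gives $|k_{P,v}*f_v^j|\lesssim\Delta_v$. The functions $(1+z^2/|I|^2)^3k_{P,v}(z)$ have $L^2$ norm $O(|I|^{-1/2})$ and boundedly overlapping Fourier supports. Bessel's inequality therefore gives
$$\sum_{I_P=I}|k_{P,v}*f_v^1|^2\lesssim\Delta_v.$$
By (7), $|k_{P,v}*f_v|\lesssim\Delta_v^{1-2\gamma_v}|k_{P,v}*f_v^1|^{2\gamma_v}$. Hence, pointwise,
$$\Big(\sum_{I_P=I}|k_{P,v}*f_v|^{1/\gamma_v}\Big)^{\gamma_v}\lesssim\Delta_v^{1-\gamma_v}.$$

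Let $h(x)=1+|x-c_I|/|I|$. Since $2^{d+1}I$ meets $\Omega^c$, we have $\Delta_v\lesssim2^dh\,\delta_v$. Since $E_\tau'$ misses $2^dI$, we have $\Delta_\tau\lesssim(2^{-d}h)^6$.

Now use Hölder's inequality in $P$, recalling that $\sum\gamma_v>1$ and $\gamma_v\le\frac12$. The tri-tiles with $I_P=I$ contribute at most a constant times
$$\int h^{-20}\prod_v\Delta_v^{1-\gamma_v}\lesssim2^{2d-3d}\,|I|\prod_v\delta_v^{1-\gamma_v}.$$
Summing over $I$ and $d$ completes the proof of (8).

### Conclusion

The set $E_\tau'$ does not depend on the model form, so (8) holds for $\Lambda_m$.

Suppose $\beta_a,\beta_c>0$. While $E_b$ is not the largest set, use (8) to split off at least half of the largest set, and continue with what remains of it. Each step decreases $\prod|E_v|^{\beta_v}$ by at least a fixed factor. After finitely many steps $E_b$ is largest, and we apply (8) once more. Summing the geometric series gives (8) with $E_a,E_c$ unchanged, and with $E_b$ replaced by a subset of at least half its measure.

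Taking $E_b$ inside a level set of $|B_b(f_a,f_c)|$ now gives
$$\|B_b(f_a,f_c)\|_{L^{1/(1-\beta_b),\infty}}\lesssim|E_a|^{\beta_a}|E_c|^{\beta_c}.$$
Since $\mathcal R$ is open, multilinear Marcinkiewicz interpolation [G, §7.2] gives the strong bound. The scalar interpolation theorem suffices, because we may fix a unit vector field in each slot and multiply it by scalar functions.

If $\beta_a=0$ or $\beta_c=0$, the bound follows by duality from the case just proved. This proves Theorem 2. $\square$

## 5. Proof of Theorem 3

Our examples make the operator translate one function by different amounts at $N$ different scales. They exploit the familiar fact that translations are not $R$-bounded. For model sums with arbitrary signs, the scalar obstruction at $r=2/3$ is due to Lacey [L].

### Reduction and choice of spaces

Since $\sum_v(1-\beta_v)=2$, the hypothesis gives a set $C\subset\{1,2,3\}$ with $\#C\le2$ and
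$$\sum_{v\in C}(1-\beta_v)+\sum_{v\notin C}\frac1{q_v}<1.\tag{11}$$
Let $q=\max_vq_v$. This maximum is attained twice. We can therefore choose $(a,b,c)$ with $b\notin C$ and $q_a=q$, and also with $q_b=q$ if $\#C\le1$.

We may assume that $\beta_a,\beta_c\ge0$. If $\#C=2$, this is automatic, since (11) gives $\beta_b<0$. If $\rho\le0$, it is assumed.

The remaining case is $\rho>0$ and $C=\{v\}$. Define $\beta^*$ by $\beta_v^*=\sum_{u\ne v}1/q_u$, with the other two entries equal. By (11), $\beta_v^*<\beta_v<1$. So $\beta^*$ has positive entries, and by (2) it lies in $\overline{\mathcal R}$. For small $t>0$, the point $(1-t)\beta^*+t\beta$ has positive entries and satisfies (11). This remains true if $\beta^*$ is replaced by a sufficiently close point of $\mathcal R$. By Theorem 1 or 2 and multilinear Riesz–Thorin interpolation [G, §7.2], type $\beta$ implies the bound at this new point. It therefore suffices to disprove the bound there.

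Choose $\nu_v\in[2,q_v)$ close to $q_v$, or $\nu_v=2$ if $q_v=2$. Put $\gamma_v=1-\beta_v$ for $v\in C$, and $\gamma_v=1/\nu_v$ otherwise. By (11), we can arrange that $\sum\gamma_v<1$.

For $v\in\{a,c\}$, let $Z_v=\mathbb C$ if $v\in C$, and $Z_v=L^{\nu_v'}[0,1)$ otherwise. Define the mixed-norm spaces
$$X_c=Z_c,\qquad X_a=Z_a(\ell^{\nu_b}),\qquad X_b^*=Z_c(Z_a(\ell^{\nu_b})).$$
Let $\Pi$ be induced by the tensor product $X_a\times X_c\to X_b^*$.

Complex interpolation of mixed norms acts on each exponent separately. Thus, for $\tilde q>2$, such a space and its dual are $\tilde q$-intermediate if all their exponents lie in $(\tilde q',\tilde q)$. If all exponents equal 2, they are Hilbert spaces. Our choice of $(a,b,c)$ therefore makes each $X_v$ a $q_v$-intermediate space.

Let $N$ be a large power of 2.

* In the Walsh case, let $G=\mathbb F_2^{\log_2N}$, and let $D=N1_{\{0\}}$ be the sum of all its characters. We identify functions on $G$ with step functions on $[0,1)$.
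* In the Fourier case, let $G=\mathbb R/\mathbb Z$ and $D(y)=\sum_{j=0}^{N-1}e^{2\pi ijy}$.

In both cases $\|D\|_p\lesssim N^{1-1/p}$ for $1<p\le\infty$. For $v\in\{a,c\}$, define $\Phi_v:G\to Z_v$ by
$$\Phi_v(y)=D(y+z_v),$$
where $z_v$ is the variable of $Z_v$, and $z_v=0$ if $v\in C$. Then $\|\Phi_v\|_{L^{1/\beta_v}(G;Z_v)}\lesssim N^{\gamma_v}$. Let $e_k$ be the unit vectors of $\ell^{\nu_b}$.

In each case we construct functions with
$$\|f_a\|_{1/\beta_a}\lesssim N^{\gamma_a+\gamma_b},\qquad\|f_c\|_{1/\beta_c}\lesssim N^{\gamma_c},\qquad\|B_b(f_a,f_c)\|_{1/(1-\beta_b)}\gtrsim N.\tag{12}$$
Since $\sum\gamma_v<1$, letting $N\to\infty$ then proves the theorem.

### The quartile operator

All functions here are supported in $[0,1)$. We first compute the scalar operator with $w_\xi$ in slot $a$ and $w_{\xi'}$ in slot $c$, assuming $\xi\oplus\xi'\ge2$.

Quartiles with $|I_P|>1$ contribute nothing. Indeed, if $I_P\supset[0,1)$, their four wave packets restrict on $[0,1)$ to Walsh functions whose indices differ at most in binary digit 0.

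If $I\subset[0,1)$ has length $2^{-i}$, then $\langle w_\xi\rangle_{I,n}$ vanishes unless $n=\lfloor\xi/2^i\rfloor$. In that case it equals the constant value of $w_{\xi\bmod2^i}$ on $I$. So the scale $2^{-i}$ contributes only if
$$\lfloor\xi/2^i\rfloor=4n+a,\qquad\lfloor\xi'/2^i\rfloor=4n+c\tag{13}$$
for some $n$, and its contribution is then
$$w_{(\xi\oplus\xi')\bmod2^i}\;w_{2^i(4n+b)}.\tag{14}$$
Under (13), the highest nonzero digit of $\xi\oplus\xi'$ is that of $2^i(a\oplus c)$. Hence at most one scale contributes.

Number the binary digits $x_i$ of $x\in[0,1)$ so that $w_{2^i}(x)=(-1)^{x_i}$. Select, in increasing order, sets $U_1,V_1,\dots,U_N,V_N$ of positive positions. Each $U_k=\{i_k,i_k+1\}$ is a consecutive pair. Each $V_k$ has $\log_2N$ positions, and no neighbour of a position in $V_k$ is selected.

Let $g_k(x)\in G$ be the vector of digits of $x$ in $V_k$, and put $y_k=g_k+\dots+g_N$. The $y_k$ are independent and uniformly distributed on $G$. With $\Theta=\prod_kw_{2^{i_k}c}$, define
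$$f_c=\Theta\,\Phi_c(y_1),\qquad f_a=\Theta\sum_{k=1}^Nw_{2^{i_k}(a\oplus c)}\,\Phi_a(y_1)\otimes e_k.$$
The first two bounds in (12) are immediate.

Expand $\Phi_a$ and $\Phi_c$ in characters $\eta$ and $\eta'$ of $G$. The resulting pairs of Walsh functions are
$$w_\xi=\Theta\,w_{2^{i_k}(a\oplus c)}\,\eta(y_1),\qquad w_{\xi'}=\Theta\,\eta'(y_1).$$

If $\eta\ne\eta'$, the highest digit in which $\xi$ and $\xi'$ differ lies in $V_N$. Under (13), this digit would be $i$ or $i+1$. The other of these two positions is unselected, so one of $\xi,\xi'$ would have both digits zero. This contradicts $a,c\ne0$.

If $\eta=\eta'$, then (13) holds with $i=i_k$, and (14) equals
$$w_{2^{i_k}b}\Big(\prod_{j>k}w_{2^{i_j}c}\Big)\,\eta(y_k).$$
Summing over $\eta$ gives the exact formula
$$B_b(f_a,f_c)(x)=\sum_{k=1}^N\pm D(y_k(x)+z_a+z_c)\,e_k,$$
where the signs depend only on $x$ and $k$.

Let $\mu(x)\in[0,1]$ be the proportion of $(z_a,z_c)$ for which $z_a+z_c\in\{y_1(x),\dots,y_N(x)\}$. Then $|B_b(f_a,f_c)(x)|\ge N\mu(x)$. By independence,
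$$\int_0^1\mu=1-(1-1/N)^N\ge\tfrac12.$$
So $|B_b(f_a,f_c)|\ge N/4$ on a set of measure at least $1/4$. This proves (12).

### Multipliers

Use the coordinates $(\xi_a,\xi_c)$ and the singular line $\xi_a=\xi_c$. Put $\lambda_k=100^k$ and $R=100^{N+1}$. Let $\Psi$ be a smooth function that equals 1 on $[-\frac1{100},\frac1{100}]^2$ and is supported in $[-\frac1{10},\frac1{10}]^2$. Define
$$m=\sum_{k=1}^N\sum_{j=0}^{N-1}e^{2\pi ijk/N}\,\Psi\Big(\frac{\xi_a-jR-\lambda_k}{\lambda_k},\frac{\xi_c-jR}{\lambda_k}\Big).$$
The summands have disjoint supports. Those with index $k$ have diameter, and distance from the singular line, comparable to $\lambda_k$. So (1) holds uniformly in $N$.

Let $\varphi\ne0$ be a Schwartz function with Fourier support in $[-1,1]$. Put
$$f_c(x)=\varphi(x)\Phi_c(Rx),\qquad f_a(x)=\varphi(x)\sum_{k=1}^Ne^{2\pi i\lambda_kx}\,\Phi_a(Rx)\otimes e_k.$$
The first two bounds in (12) follow from periodicity and the decay of $\varphi$.

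On the square $(jR+\lambda_k,\,j'R)+[-1,1]^2$, the multiplier equals $e^{2\pi ijk/N}$ if $j=j'$, and vanishes otherwise. Hence
$$B_b(f_a,f_c)(x)=\varphi(x)^2\sum_{k=1}^Ne^{2\pi i\lambda_kx}\,D\Big(2Rx+\frac kN+z_a+z_c\Big)e_k.$$
For every $y$ we have $\max_k|D(y+k/N)|\gtrsim N$. Thus $|B_b(f_a,f_c)|\gtrsim N|\varphi|^2$. This proves (12), and with it Theorem 3. $\square$
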